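# Forbidden Subgraphs beyond Edge Subdivision: No Dichotomy and No Decidable Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a graph problem is easy on bounded treewidth, hard on subcubic graphs, and still hard after edge subdivision. Then one criterion determines its complexity on $\mathcal H$-subgraph-free graphs for every finite set $\mathcal H$. Lozin et al. asked whether problems that fail only the last condition can be classified as well. We show that they cannot, already for three of their four test problems. Every language in NP is polynomial-time equivalent to $C_5$-Colouring on $\mathcal H$-subgraph-free graphs for some finite $\mathcal H$, and all members of $\mathcal H$ but one can be fixed in advance. The same holds for Star 3-Colouring, for Colouring, and for $F$-Colouring for every projective core $F$, hence for almost all graphs $F$. For Hamilton Cycle we realise every restriction of a satisfiability problem to a polynomial-time set of sizes. So, unless P = NP, each of these problems has NP-intermediate cases on finitely defined monotone classes, and no algorithm recognises its easy cases.

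## 1 Introduction

One way to understand an NP-complete graph problem is to forbid patterns in its input. Here the patterns are subgraphs. A graph is *$\mathcal H$-subgraph-free* if none of its subgraphs, induced or not, is isomorphic to a member of $\mathcal H$. These graphs form a *monotone* class, that is, a class closed under deleting vertices and edges. The class is *finitely defined* if $\mathcal H$ is finite. We prove that several classical problems admit no complexity classification on finitely defined monotone classes.

**Context.** Johnson et al. [11] isolated three properties of a graph problem:

- C1: it is polynomial-time solvable on classes of bounded treewidth;
- C2: it is NP-complete on subcubic graphs;
- C3: its hardness on subcubic graphs survives arbitrarily long subdivision of all edges.

Independent Set, Dominating Set, Max-Cut and many other problems have all three.

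**Theorem 1 ([11]).** *Let $\Pi$ satisfy C1, C2 and C3, and let $\mathcal H$ be finite. If some member of $\mathcal H$ is a disjoint union of paths and subdivided claws, then $\Pi$ is polynomial-time solvable on $\mathcal H$-subgraph-free graphs. Otherwise it is NP-complete on them.*

**Our Focus.** Lozin et al. [16] asked whether problems with C1 and C2 but without C3 can also be classified on monotone classes. They studied Hamilton Cycle, $k$-Induced Disjoint Paths, $C_5$-Colouring and Star 3-Colouring. They found easy and hard cases when $\mathcal H$ consists of subdivided "H"-graphs, and set a classification for all $\mathcal H$ as the goal. The theory of boundary classes [2, 12] has the same aim. So does recent work on Colouring, which fails C2 and has been classified when one subdivided "H"-graph is forbidden [5]. We show that for general finite $\mathcal H$ this goal cannot be reached.

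**Our Testbed Problems.** Besides Hamilton Cycle and Colouring (is a given graph colourable with a given number of colours?), we consider the following.

*$F$-Colouring* asks for a homomorphism to a fixed graph $F$. A graph $F$ on at least three vertices is a *projective core* if every homomorphism from a direct power $F^m$ to $F$ is a projection followed by an automorphism. Examples are $K_q$ for $q\ge3$ [9], odd cycles and non-bipartite Kneser graphs [15], and almost all graphs [10, 17].

*Star 3-Colouring* asks for a proper 3-colouring in which no path on four vertices has only two colours.

We also need a satisfiability problem. An *$n$-formula* has three *groups* of variables, $X_1,\dots,X_n$, $Y_1,\dots,Y_n$ and $Z_1,\dots,Z_n$, and each variable occurs at most five times. A clause has two or three literals from different groups, and is satisfied if exactly one of them is true. For $S\subseteq\mathbb N$, the problem 1-in-3-SAT$[S]$ asks, given $n$ in unary and an $n$-formula, whether $n\in S$ and the formula is satisfiable.

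This problem is NP-complete for cofinite $S$. Indeed, Exact Cover by 3-Sets is NP-complete when each element lies in exactly three sets [8]. Take variables $X_i,Y_i,Z_i$ for the $i$th set, with clauses $(X_i,\neg Y_i)$ and $(Y_i,\neg Z_i)$. Add one clause for each element, and pad with unused variables.

**Our Results.** Two problems are *equivalent* if each is solvable in polynomial time with an oracle for the other. All our reductions *to* graph problems are many-one.

**Theorem 2.** *Let $\Pi$ be Star 3-Colouring, Colouring, or $F$-Colouring for a projective core $F$. There is a finite set $\mathcal H_0$, containing a star, with the following property. For every $L\in\mathrm{NP}$ there is a graph $R$ such that $\Pi$ on $(\mathcal H_0\cup\{R\})$-subgraph-free graphs is equivalent to $L$. The graph $R$ is computable from a machine for $L$ and a polynomial time bound.*

**Theorem 3.** *Let $S\subseteq\mathbb N$ be decidable in time polynomial in $n$. There is a finite set $\mathcal H$, containing $K_{1,5}$, such that Hamilton Cycle on $\mathcal H$-subgraph-free graphs is equivalent to* 1-in-3-SAT$[S]$*. The set $\mathcal H$ is computable from a machine for $S$ and a polynomial time bound.*

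**Corollary 4.** *Let $\Pi$ be Hamilton Cycle or a problem from Theorem 2.*

*(a) If $\mathrm P\ne\mathrm{NP}$, then for some finite $\mathcal H$, the problem $\Pi$ on $\mathcal H$-subgraph-free graphs is neither in P nor NP-hard.*

*(b) From a Turing machine $M$ one can compute two finitely defined monotone classes. If $M$ halts, then $\Pi$ is NP-complete on the first and in P on the second. Otherwise the roles are reversed. So if $\mathrm P\neq\mathrm{NP}$, neither the easy nor the NP-complete cases are recursively enumerable.*

*Proof.* (a) Ladner [14] proved the following for every decidable $A\notin\mathrm P$. There is a set $D$ of lengths, decidable in time polynomial in the length, such that $\{x\in A:|x|\in D\}$ is not in P and $A$ has no polynomial-time Turing reduction to it. Let $A$ be the set of satisfiable $n$-formulas, encoded by words of length exactly $cn^2$ for a suitable constant $c$. Put $S=\{n:cn^2\in D\}$ and apply Theorem 2 or 3 to 1-in-3-SAT$[S]$.

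(b) Do the same with $S=\{n: M\text{ halts within }n\text{ steps}\}$ and with its complement. One of these sets is finite and the other is cofinite. ∎

**Our Method.** A monotone class cannot require an edge to be present. Along with a graph that encodes a computation, it contains all subgraphs of that graph, and also graphs glued from small pieces of it in unintended ways. All of these must be solved without creating new hardness.

For the colouring problems (Sections 3 and 4) we arrange that any missing edge leads to a colouring. For Hamilton Cycle (Section 5), deleting edges fixes some variables and leaves the others alive. There each variable carries its own copy of the computation. The variables are arranged as planes in a cube, so that the survivors cannot be reassembled into a larger formula.

Several ingredients are borrowed. Checking a computation by local rules is classical [18], and Braunfeld [3] used tilings to prove undecidability for finitely defined hereditary classes. Kun and Nešetřil [13] captured all of NP by forbidden coloured patterns, but there the problem varies with the language, while ours is fixed. The idea of making every constraint of an instance essential comes from Papadimitriou and Wolfe [19] and Cai and Meyer [4]. We know of no earlier result that rules out a dichotomy for a fixed natural problem on finitely defined monotone classes.

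## 2 Local Embeddings and a Universal Machine

A *thread* is a path with at least one inner vertex, whose inner vertices have degree 2 and whose ends have degree at least 3. The ends may coincide.

**Local embeddings.** Let $\mathcal V$ be a family of graphs of bounded maximum degree. Let $\mathcal H(\mathcal V,r)$ be the finite set of graphs on at most $r$ vertices that are subgraphs of no member of $\mathcal V$. All members of $\mathcal V$ are $\mathcal H(\mathcal V,r)$-subgraph-free.

Conversely, if $G$ is $\mathcal H(\mathcal V,r)$-subgraph-free, then every subgraph of $G$ on at most $r$ vertices embeds into a member of $\mathcal V$. For large $r$ this bounds the degree of $G$. So a bounded number of balls of bounded radius in $G$ embed, simultaneously and injectively, into one member of $\mathcal V$. We call this a *local embedding*. Each proof uses finitely many such bounds, and we fix $r$ large enough for all of them. The set $\mathcal H(\mathcal V,r)$ is then fixed and never has to be computed.

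**The machine.** List as $M_1,M_2,\dots$ the nondeterministic one-tape Turing machines with input alphabet $\{a,b\}$ and at most two choices per step. The binary expansion of $p$ describes $M_p$, and descriptions can be padded. Let $L_p$ be the set of words $x$ that $M_p$ accepts within $(|x|+2)^p$ steps. Each $L_p$ is in NP. From a machine for $L\in\mathrm{NP}$ and a polynomial time bound we can compute $p$ with $L=L_p$.

An *input* is a word $\vdash\circ^{p-1}\bullet\,x\,y\dashv$ with $p\ge1$, $x\in\{a,b\}^*$ and $y\in\{0,1\}^*$. Fix a deterministic one-tape machine $U$ that acts on it as follows. If $|y|\ne(|x|+2)^{2p}$, then $U$ aborts. Otherwise it runs $M_p$ on $x$ for $(|x|+2)^p$ steps, taking the choices from $y$. It accepts if $M_p$ has accepted, and rejects if not.

The padding lets $U$ do this in polynomial time without leaving its input. By working in sweeps and counting them on a separate track, we make $U$ halt after the same number $t(\ell)\ge\ell$ of steps on all inputs of length $\ell$, with its head on $\vdash$.

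Write configurations as words over a finite alphabet $\Lambda$, in which the scanned letter also records the state. The letters $\mathsf{acc}$ and $\mathsf{rej}$ record acceptance and rejection. The *tableau* has the successive configurations as rows, each with a letter $\#$ at both ends. Below the halting row the head is erased. A function $f:\Lambda^3\to\Lambda$ with $f(\cdot,\#,\cdot)=\#$ computes each letter from the three above it. We suppress the initial state when writing the top row.

## 3 $F$-Colouring

Let $F$ be a projective core with vertex set $V=\{1,\dots,q\}$ and automorphism group $\Gamma$. In this section a *colouring* is a homomorphism to $F$, and an *orbit* is an orbit of $\Gamma$ on tuples.

### 3.1 Blocks

A *gadget* for $P\subseteq V^d$ is a graph with $d$ distinct *terminals*, such that a map from the terminals to $V$ extends to a colouring exactly when it belongs to $P$.

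Suppose that $P$ is non-empty and $\Gamma$-invariant, and that no two coordinates agree on all its tuples. Write the tuples as the rows of a matrix. Then $F^{|P|}$, with the columns as terminals, is a gadget for $P$. This is the standard construction of [7]. If $P$ contains a constant tuple, the terminals are pairwise non-adjacent.

**Lemma 5.** *Suppose we are given finitely many labels $\lambda$, each with an orbit $O_\lambda$ of tuples of length at least 3. There are an integer $\Delta\ge3$ and graphs $B_\lambda$ with terminals, called* blocks*, such that:*

*(B1) $B_\lambda$ is a gadget for the complement of $O_\lambda$;*

*(B2) if any edge of $B_\lambda$ is deleted, every map from the terminals to $V$ extends to a colouring;*

*(B3) non-terminals have degree between 1 and $\Delta$. Terminals are pairwise non-adjacent and have degree above $\Delta$. No two terminals, in the same block or in different blocks, have equal degree.*

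*Proof.* Let $O=O_\lambda\subseteq V^d$. For $v\in V$ and $y,z\in V^d$, consider the relations

$$P_0(y,z):\ y\in O\Rightarrow z=y,\qquad P_j(v,y,z):\ (y\in O\text{ and }y_j=v)\Rightarrow z=y,\qquad P_\infty(y):\ y\notin O,$$

where $1\le j\le d$. All are invariant, and none forces two coordinates to agree (for $P_\infty$, because $d\geq 3$). All but possibly $P_\infty$ contain a constant tuple. Fix gadgets for them, for all labels, and let $\Delta$ be twice the largest order of these gadgets.

Take a sequence $j_1,\dots,j_k$ in $\{1,\dots,d\}$, terminals $x=(x_1,\dots,x_d)$, and tuples $y^0,\dots,y^k$ of new vertices. Attach gadgets for $P_0(x,y^0)$, for $P_{j_i}(x_{j_i},y^{i-1},y^i)$ with $1\le i\le k$, and for $P_\infty(y^k)$. If $x$ receives a tuple in $O$, this tuple is forced on every $y^i$, which is impossible. Otherwise all $y^i$ can copy $x$. So (B1) holds.

Let $B_\lambda$ be a minimal subgraph that contains the terminals and satisfies (B1). Deleting an edge admits some tuple of $O$, hence all of $O$ by symmetry. This gives (B2).

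The gadget for $P_{j_i}$ keeps an edge at $x_{j_i}$. Otherwise give $x,y^0,\dots,y^{i-1}$ a tuple in $O$, and give $y^i,\dots,y^k$ a tuple outside $O$. That gadget can then be coloured as if $x_{j_i}$ had another colour, and all other gadgets can be coloured as they are. This contradicts (B1).

So if $j$ occurs $k_j$ times in the sequence, then $x_j$ has degree between $k_j$ and $\Delta(k_j+1)$. Non-terminals have degree at most $\Delta$. Choosing the numbers $k_j$, over all labels, to grow fast enough gives (B3). ∎

For $F=K_3$ we modify the blocks. A *diamond* is $K_4$ minus an edge. Its non-adjacent vertices are its *tips*, and the other two span its *middle edge*. A *chain* is a row of six diamonds in which consecutive ones share a tip. The *wire* consists of two chains and an edge joining an end tip of one to an end tip of the other. The two remaining end tips are its *ends*.

A 3-colouring of the ends extends to the wire exactly when they differ. After any edge is deleted, it always extends. So we may replace every edge of every block by a wire, doubling $\Delta$, and we do so. By minimality all old vertices had degree at least 3, so the ends of wires have degree at least 6.

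An *assembly* is obtained from disjoint blocks by identifying terminals, keeping the terminals of each block distinct.

**Lemma 6.** *Every copy of $B_\lambda$ in an assembly is one of its blocks, with label $\lambda$ and the same order of terminals.*

*Proof.* Let $B'$ be the copy. Its terminals have degree above $\Delta$, so they are terminals of the assembly. If $B'$ contained no whole block, then by (B2) every map on the terminals of the assembly would extend to $B'$, contrary to (B1). So $B'$ contains a block $B$.

The terminals of $B$ have degree above $\Delta$ in $B'$, so they are terminals of $B'$. Some map on them does not extend to $B$. Hence $B=B'$ by (B2) for $B'$. The degrees of the terminals determine the label and the order. ∎

### 3.2 The graphs $G(p,x)$

A *nogood* is a list of distinct variables together with an orbit. An assignment of elements of $V$ violates it if the list receives a tuple in that orbit.

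Add unused letters so that $\Lambda=V^d$ for some $d$, and name two letters $\top$ and $\bot$. The *codeword* of $\alpha\in\Lambda$ is $(1,\dots,q,\alpha,\alpha)$. A *register* is a list of $q+2d$ variables. It *holds $\alpha$ under $\gamma\in\Gamma$* if it is assigned the image of that codeword under $\gamma$. It is *void* if it holds nothing under any $\gamma$. A constant tuple is void. So is a tuple that differs from a codeword in exactly one position.

One special register $A_0$ has $q$ variables and the single codeword $(1,\dots,q)$, for the value $\top$. A *free list* has $d$ variables, and its codeword for $\alpha$ is $\alpha$ itself.

An *instruction* computes an output register from input registers and possibly a free list. One input register is its *main input*. It consists of one nogood for each choice of

- values for the inputs,
- a position $h$ of the output, and
- an element $\kappa\in V$ other than the $h$th entry of the codeword of the result.

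This nogood involves all input variables and the $h$th output variable. It forbids the orbit of the input codewords followed by $\kappa$.

If the inputs hold values under a common $\gamma$, the instruction is satisfied exactly when the output holds the result under $\gamma$. If an input register is void, the instruction is satisfied.

Concatenate the rows of a tableau, merging adjacent letters $\#$, into a word $c_1c_2\cdots$. If the top row has length $w=\ell+2$, then

$$c_i=f(c_{i-w},c_{i-w+1},c_{i-w+2})\qquad(i>w).$$

The letter $\mathsf{rej}$ occurs only if $U$ rejects, and then only at position $N(w)=t(\ell)(w-1)+2$.

Take $p,x,m,N$ with $N>w+1$, where $w$ is the length of the word

$$\#\vdash\circ^{p-1}\bullet\,x\,?^m\dashv\#. \tag{1}$$

We define a system $\Sigma(p,x,m,N)$ with *cells* $1,\dots,N$. The *type* of cell $i$ records the $i$th letter of (1) if $i\le w$, and which of $i=1$, $i=w$, $i=w+1$, $i=N$ holds.

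Cell $i$ has a free list $E_i$ and a register $D_i$, with values in $\Lambda$. It also has registers $T_i$ and (for $i<N$) $A_i$, with values $\top,\bot$. For $i\le w$, the value of $D_i$ is *correct* if it is the $i$th letter of (1), where $?$ stands for 0 or 1. For $i>w$, it is correct if it equals $f(D_{i-w},D_{i-w+1},D_{i-w+2})$ and, when $i=N$, is not $\mathsf{rej}$.

The system begins with the *start instruction*. This has one nogood on $A_0$ for each orbit in $V^q$ other than that of $(1,\dots,q)$. Then, for $i=1,\dots,N$, come three instructions:

1. $D_i:=E_i$, with main input $A_{i-1}$, whose value is ignored.
2. $T_i:=\top$ if $D_i$ is correct and $\bot$ otherwise. The main input is $D_i$. If $i>w$, the *extra inputs* are $D_{i-w},D_{i-w+1},D_{i-w+2}$.
3. $A_i:=T_i\wedge A_{i-1}$, with main input $T_i$.

For $i=N$ the third is replaced by the *final instruction*. It has main input $T_N$, no output, and three nogoods forbidding the values of $(T_N,A_{N-1})$ other than $(\top,\top)$. Note that the main input of each instruction is the output of the one before it, where $A_0$ counts as the output of the start instruction.

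**Lemma 7.** *(i) $\Sigma(p,x,m,N)$ is unsatisfiable if and only if $m=(|x|+2)^{2p}$, $N=N(w)$ and $x\notin L_p$.*

*(ii) For every nogood outside the start instruction, some choice of the free lists gives its inputs the values that it mentions.*

*Proof.* (i) The start instruction fixes some $\gamma$, and the free lists then determine all registers. The final instruction is satisfied exactly when all $D_i$ are correct. This means that they spell $c_1\cdots c_N$ for some $y\in\{0,1\}^m$, and that $c_N\ne\mathsf{rej}$.

(ii) The values $D_j$ can be chosen freely, which settles instruction 2. For $j<N$, whatever the earlier values, $D_j$ can be made correct or incorrect. This settles instructions 1 and 3. It also settles the final nogoods with $T_N=\bot$, on taking $D_N=\mathsf{rej}$. For $(T_N,A_{N-1})=(\top,\bot)$, take $D_1\ne\#$ and all other $D_j=\#$. ∎

The *label* of a nogood records the kind of its instruction, the data that specify the nogood within that instruction, and whether $i=1$. For instruction 1 it also records whether the letter of the cell is $\bullet$. For instruction 2 it also records the type of the cell. There are finitely many labels, and we take blocks for them from Section 3.1.

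The assembly of a system has the variables as terminals and one block for each nogood. Let $G(p,x)$ be the assembly of $\Sigma(p,x,m,N)$ for $m=(|x|+2)^{2p}$ and $N=N(w)$. It is colourable if and only if $x\in L_p$. For fixed $p$ it can be built in polynomial time. These graphs form a family $\mathcal V$ of bounded degree, and we put $\mathcal H_0=\mathcal H(\mathcal V,r)$.

### 3.3 Arbitrary graphs of the class

**Lemma 8.** *There is a polynomial-time algorithm that, given an $\mathcal H_0$-subgraph-free graph $G$, does one of the following. Either it correctly reports that $G$ is colourable, or it finds $(p,x)$ such that $G$ contains $G(p,x)$, and $G$ is colourable if and only if $x\in L_p$.*

*Proof.* Call the copies of blocks in $G$ its *nogoods*, and their terminals its *variables*. They can be listed by brute force. By Lemma 6, a local embedding maps nogoods of $G$ to nogoods with the same labels in some $G(p,x)$. In particular, distinct nogoods share only terminals. Also, two input registers of nogoods are equal or disjoint, and they are disjoint from all free lists.

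**Claim 8.1.** *$G$ is colourable if and only if its nogoods can all be satisfied.*

Necessity is clear. For sufficiency, let $G'$ be a minimal non-colourable subgraph of $G$. We show that every edge $e$ of $G'$ lies in a nogood. Embed a ball of $G'$ around $e$ whose radius exceeds the order of every block. Let $B$ be the block that receives $e$. If every edge of $B$ is the image of an edge of $G'$, we are done.

Otherwise, consider the subgraph of $G'$ induced by the vertices mapped to non-terminals of $B$. Let $Q$ be its component containing an end of $e$. All edges of $G'$ that meet $Q$ lie in the ball, and they are mapped to a proper subgraph of $B$. Colour $G'-e$ and recolour $Q$ by (B2). This colours $G'$, a contradiction. ⋄

We now trace the instructions of $G$. Giving a variable its *default* value means assigning it 1. A register with only default values is void, so every nogood with that main input is satisfied.

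By local embedding, all start nogoods of $G$ lie on one register. If one of them is missing, give this register a tuple from the orbit of the missing nogood, and use the default elsewhere. Every register is then void and all nogoods are satisfied.

So suppose we have found complete instructions $I_0,\dots,I_k$ in $G$ that form an initial part of some system, and that $I_k$ is not final. Let $J$ be the set of all nogoods of $G$ whose main input is the output of $I_k$.

**Claim 8.2.** *If $J\neq\emptyset$, then $J$ is a subset of an instruction $I_{k+1}$ such that $I_0,\dots,I_{k+1}$ is an initial part of some system.*

Embed $J$ together with the instructions already found in its cell and the previous cell. A register is the main input of only one instruction, so $J$ is mapped into the instruction after the image of $I_k$. Hence its labels, and its inputs from these two cells, are as required. Consecutive types are consecutive in some system. This forces the letters to follow the pattern (1), and the cases recorded in the types to come in the right order.

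Suppose $J$ belongs to cell $i$ and has extra inputs. If $i=w+1$, embed also the instructions of cells $1,2,3$. By their labels they go to the first three cells of the image. These cells supply the extra inputs of the image of $J$, by its type. By injectivity, the extra inputs of $J$ are $D_1,D_2,D_3$.

If $i>w+1$, embed also the instructions of cells $i-w-1,\dots,i-w+2$. Their images are four consecutive cells. The first three supply the extra inputs of the image of cell $i-1$, so the last three supply those of cell $i$. Again injectivity applies.

Finally, the output variables and the free list of $J$ are new. Otherwise, embed $J$ with the instruction $I_j$ that introduced such a variable. Both are mapped into the same instruction. Then $j\geq 1$ and they have the same main input, whereas the output of $I_k$ is the main input of none of $I_1,\dots,I_k$. ⋄

If $J$ is complete and not final, we continue. This happens at most $|V(G)|$ times. If $J$ is empty, satisfy $I_0,\dots,I_k$ and use the default elsewhere. Every other nogood then has a void main input, so $G$ is colourable.

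Suppose $J$ is non-empty but misses a nogood. By Lemma 7(ii), we can satisfy $I_0,\dots,I_k$ so that the inputs of $J$ hold the values mentioned by this nogood, under the identity. If the instruction is final, this satisfies $J$.

If it is not final, let the missing nogood have position $h$ and element $\kappa$. Take the codeword of the result and change its $h$th entry to $\kappa$. The resulting tuple is void, and assigning its entries to the output variables of $J$ satisfies $J$. By local embedding, at most one input register of $G$ meets these variables, and it contains them all in the right positions. If this register exists, assign it the whole tuple.

In both cases use the default elsewhere. Again every other nogood has a void main input, so $G$ is colourable.

The remaining case is that we reach a complete final instruction. Then $G$ contains the assembly of some $\Sigma(p,x,m,N)$, and the default satisfies all other nogoods. So $G$ is colourable exactly when this system is satisfiable. We return $(p,x)$ if $m=(|x|+2)^{2p}$ and $N=N(w)$, and report colourability otherwise. This is correct by Lemma 7(i). ∎

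### 3.4 Selecting the language

*Proof of Theorem 2 for $F$-Colouring and Colouring.* Let $L=L_p$. In each of the cells $1,\dots,p+1$, take the block of instruction 3 with input values $\top,\top$, position $h=1$ and $\kappa=2$. Add one fixed block of instruction 1 for cell $p+2$, whose label says that the letter is *not* $\bullet$. Each of these blocks shares with the next only the first variable of a register $A_i$. Let $R_p$ be their union. It is computable from $p$.

By Lemma 6, a copy of $R_p$ in $G(p,x)$ would start in cell 1 and end in cell $p+2$. That cell has letter $\bullet$, so there is no such copy. Hence $x\mapsto G(p,x)$ reduces $L_p$ to $F$-Colouring on $(\mathcal H_0\cup\{R_p\})$-subgraph-free graphs.

For $p'\ne p$, the graph $G(p',x)$ contains $R_p$ as soon as it has at least $p+2$ cells. This holds for all but finitely many pairs $(p',x)$. So on our class, a pair returned by Lemma 8 has first entry $p$ or belongs to a fixed finite list. One query to $L_p$, or a table look-up, completes the decision.

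For Colouring take $F=K_3$. Every edge of a wire has an end of degree 3. By local embedding, the vertices of degree at least 4 in an $\mathcal H_0$-subgraph-free graph are therefore independent. Colouring them first and the others greedily gives a 4-colouring. So Colouring and 3-Colouring are equivalent on our class. ∎

## 4 Star 3-Colouring

Let $F=K_3$. In each chain, call diamonds $1,2,5,6$ and their middle edges *heavy*. For a graph $K$ made of wires, obtain $K^*$ by doubling each heavy edge and then subdividing every edge once. The reduction in [1] triples every edge. We double so few that each added edge is essential.

**Lemma 9.** *Let $K$ be a multigraph of minimum degree at least 3, and let $c$ be a star 3-colouring of its 1-subdivision. Suppose an edge $uv$ of $K$ has $c(u)=c(v)$. Then it has no parallel edge, and all other neighbours of $u$ and $v$ in $K$ have one common colour, different from $c(u)$.*

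*Proof.* Let $s$ subdivide $uv$, with $c(u)=1$ and $c(s)=2$. Every other neighbour $s'$ of $u$ has colour 3, because of the path $s'usv$. Let $s'$ subdivide $uz$. If $c(z)=1$, a third neighbour $s''$ of $u$ gives the two-coloured path $s''us'z$. So $c(z)=2$, and in particular $z\ne v$. The same argument applies at $v$. ∎

**Lemma 10.** *$G(p,x)^*$ has a star 3-colouring if and only if $x\in L_p$.*

*Proof.* A 3-colouring of $G(p,x)$ extends to a star colouring, by giving each subdivision vertex the colour missing from its neighbours.

Conversely, let $c$ be a star 3-colouring. It suffices to show that the ends of each wire have different colours. By Lemma 9, heavy edges are not monochromatic. Hence, again by Lemma 9, a tip of a heavy diamond lies on no monochromatic edge outside that diamond. In particular, the edge between the two chains of a wire is not monochromatic.

Suppose a diamond with middle edge $gh$ has tips $u,u'$ of different colours. Then $c(g)\ne c(h)$ by Lemma 9. So a tip has the colour of a middle vertex, say $c(u)=c(g)$. Lemma 9 now gives $c(u')=c(h)$. Thus both tips lie on monochromatic edges of this diamond. But every diamond shares a tip with a heavy diamond of its chain, a contradiction. So all tips of a chain have the same colour. ∎

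*Proof of Theorem 2 for Star 3-Colouring.* Let $\mathcal H_0^*=\mathcal H(\{G(p,x)^*\},r^*)$, where $r^*$ is large compared with $r$. We forbid $\mathcal H_0^*$ and $R_p^*$. All vertices of $R_p$ have degree at least 3, so a copy of $R_p^*$ in $G(p,x)^*$ would give a copy of $R_p$ in $G(p,x)$. By Lemma 10, $L_p$ therefore reduces to our class.

Now let $G$ be in the class. By local embedding, $G$ has no two adjacent vertices of degree at least 3, and no thread or cycle of length 3 or 5. Let $K$ be the graph on the vertices of degree at least 3 in which two vertices are adjacent if a thread of length 2 joins them. Then $K$ is $\mathcal H_0$-subgraph-free: embed any $r$ of its vertices together with their neighbours in $G$.

Call a copy of the wire in $K$ *weak* if its ends have degree at least 5 in $K$ and one of its heavy edges comes from only one thread. In $G(p',x)$, the only diamonds are those of the wires, and only the ends of wires have degree at least 5. So a local embedding maps a weak wire onto an actual wire. It follows that weak wires have disjoint interiors, and that their light edges each come from one thread. Moreover, the only further edges of $G$ at their inner vertices are pendant edges left over from missing threads.

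Let $K'$ be obtained from $K$ by deleting the interiors of all weak wires.

**Claim.** *If $K'$ is 3-colourable, then $G$ is star 3-colourable.*

We first extend a 3-colouring of $K'$ to the weak wires. If the ends have different colours, colour the wire properly. Suppose they have the same colour. In a chain with an undoubled heavy edge there is $k\in\{2,3,4,5\}$ such that the middle edges of diamonds $k-1$ and $k+1$ are both undoubled. Give the tips of this chain before diamond $k$ a colour $\alpha$, and those after it a colour $\beta\ne\alpha$. Give the middle vertices of diamonds $k-1$, $k$, $k+1$ the colours

$$(\beta,\beta),\qquad(\alpha,\beta),\qquad(\alpha,\alpha).$$

This change of colour lets us colour the rest of the wire properly. Each monochromatic edge of $K$ now comes from one thread and joins inner vertices of a weak wire. All other neighbours of its ends have one common colour, different from that of the edge.

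Next colour the vertices of $G$ outside $K$.

- On a monochromatic edge, give the subdivision vertex this common colour. Give pendant edges at its ends the third colour.
- On any other thread of length 2, use the colour missing from its ends.
- Colour the remaining pendant paths, and path components, periodically with three colours.
- On a thread of length 4 or at least 6, view the colours as $\mathbb Z_3$. Use a run of steps $+1$ followed by a run of steps $-1$, each of length 0 or at least 2. All three differences between the ends can be obtained. Treat a cycle component as such a thread from an arbitrary vertex to itself.

None of these paths contains a two-coloured path on four vertices. Any other two-coloured path on four vertices has the form $s'usv$, where $uv$ is a monochromatic edge of $K$. But no other neighbour of $u$ has the colour of $s$. ⋄

Apply Lemma 8 to $K'$. If it reports colourability, the answer is yes by the claim. Suppose it returns $(p',x)$. No wire of this copy of $G(p',x)$ is weak, so $G$ contains $G(p',x)^*$. By the claim and Lemma 10, $G$ is star 3-colourable exactly when $x\in L_{p'}$. Since $R_p^*$ is forbidden, either $p'=p$ or $(p',x)$ belongs to a fixed finite list. ∎

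## 5 Hamilton Cycle

### 5.1 Networks

A *switch* consists of two *poles* joined by two or three internally disjoint paths, its *branches*. Each branch has inner vertices.

A *coupler* consists of consecutive inner vertices $a_1,\dots,a_4$ of one branch, consecutive inner vertices $b_1,\dots,b_4$ of another branch, and four threads, its *rungs*, joining $a_i$ to $b_i$. This is the exclusive-or gadget of Garey, Johnson and Tarjan [6]. If both branches belong to one switch, we speak of a *self-coupler*. A *lead* is a thread between two poles.

A *network* consists of at least two disjoint switches, together with couplers and leads. Each inner vertex of a branch lies in exactly one coupler, and each pole lies on at most one lead. A *selection* picks one branch of each switch so that every coupler meets exactly one picked branch.

**Lemma 11.** *A network is Hamiltonian if and only if every pole lies on a lead, the leads join the switches into a single cycle, and a selection exists.*

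*Proof.* A Hamiltonian cycle contains all rungs and leads, so it uses alternate edges of each branch. Call a branch *used* if its two end edges are among them. If both branches of a coupler are used, then $a_2a_3$, $b_2b_3$ and two rungs close a short cycle. If neither is used, then $a_1a_2$, $b_1b_2$ and two rungs do.

So exactly one is used, and the cycle passes through the coupler in the order $a_1b_1b_2a_2a_3b_3b_4a_4$, up to symmetry. Each used branch thus gives a path between its poles, and these paths cover all couplers. Two used branches in one switch would close a cycle that misses the other poles. Hence each pole lies on one used branch and one lead, and the three conditions follow. Conversely, a selection gives such paths, and the leads join them into a Hamiltonian cycle. ∎

### 5.2 The intended instances

Suppose $U$ accepts $\vdash\circ^{p-1}\bullet\,a^ny\dashv$ with $n\geq 1$, and let $\varphi$ be an $n$-formula. We build a network $G(p,y,\varphi)$.

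Each variable gets a *sheet*, which is a copy of the tableau down to the halting row. Each position of the sheet is a two-branch switch, called a *cell*. Horizontally or vertically adjacent cells are coupled. The *interface* consists of the cells in the first $n$ rows of the $n$ columns whose top letter is $a$. Each interface cell is coupled to two further two-branch switches, its *row satellite* and its *column satellite*.

Cells and satellites have a positive and a negative branch. All couplers so far join a positive branch to a negative one. A selection therefore picks the same sign throughout a sheet, and we read this sign as the value of the variable.

Three interface cells lie at each *point* $(i,j,k)\in\{1,\dots,n\}^3$:

| Sheet | Interface column | Interface row |
|---|---|---|
| $X_i$ | $j$ | $k$ |
| $Y_j$ | $k$ | $i$ |
| $Z_k$ | $i$ | $j$ |

At each point, a *short lead* joins the column satellite of each of the three cells to the row satellite of the next, in the cyclic order $X,Y,Z$. Thus a whole interface column of one sheet is joined to a row of another.

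A clause on $X_i,Y_j,Z_k$ is placed at the point $(i,j,k)$, with a missing index taken to be 1. It gets a *clause switch* with one branch for each literal. This branch has a single coupler. It goes to the cell of the variable at that point, on the branch that is picked when the literal is false.

The *type* of a cell records:

- its letter, the group of its sheet, and its row and column numbers modulo 3;
- the borders of the tableau on which it lies;
- whether its row meets the interface, and whether its column does;
- the number of clause couplers at the cell;
- the number of clause couplers in its row, up to and including the cell;
- if it is in the last column, the number of clause couplers in its row and all earlier rows.

These counters are at most 5. There are two more types, for the two kinds of satellites. Number the types $6,\dots,\rho-1$. Give each cell and satellite a self-coupler whose rungs have the number of its type as their length. All other rungs have length $\rho$, and short leads have length $\rho+1$. Finally, add leads of length $\rho+2$ that join all switches into one cycle.

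The network has maximum degree at most 4. By Lemma 11, it is Hamiltonian if and only if $\varphi$ is satisfiable. Let $\mathcal V$ now be the family of all these networks, and put $\mathcal H_1=\mathcal H(\mathcal V,r)$.

An *opening* is a sequence of at most $p+2$ cells with top-row types, the first being a top-left corner. Each cell has its self-coupler, and consecutive cells are joined by four rungs of length $\rho$. Every remaining vertex of these switches gets a pendant edge. An opening is *wrong* if its letters do not spell a prefix of $\#\vdash\circ^{p-1}\bullet$. Cells have bounded size, so the set $\mathcal R_p$ of wrong openings is finite and computable from $p$.

The network $G(p,y,\varphi)$ is $\mathcal R_p$-subgraph-free. Indeed, a cell of an opening is a cycle of vertices of degree 3, so its image is a cycle inside one switch. A path with only its ends on such a cycle, and no edge in it, is a branch of length 5, or a rung of a self-coupler, or has length at least $\rho$. So the image is a cell of the same type. A path of length $\rho$ between different switches is a rung. Hence every copy of an opening is the beginning of a top row, and is not wrong.

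### 5.3 Proof of Theorem 3

Choose $p$ such that $M_p$ is deterministic and $S=\{n:a^n\in L_p\}$. Put $\mathcal H=\mathcal H_1\cup\mathcal R_p$. For $n\in S$, any $y$ of the right length makes $U$ accept. So $\varphi\mapsto G(p,y,\varphi)$ reduces 1-in-3-SAT$[S]$ to Hamilton Cycle on $\mathcal H$-subgraph-free graphs.

For the converse, let $G$ be $\mathcal H$-subgraph-free. As in [16], call vertices of degree 2 *white* and vertices of larger degree *black*. We apply the following rules exhaustively. The first two are variants of rules in [16].

- (R1) If $G$ is disconnected or has a vertex of degree at most 1, answer no.
- (R2) If a black vertex has two white neighbours, delete one of its other edges.
- (R3) If the two ends of a thread are adjacent, delete the edge between them.

The rules are safe, since a Hamiltonian cycle contains every edge at a white vertex. They keep $G$ in the class. If no black vertex remains, then $G$ is a cycle and we answer yes. So assume that one does.

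**Claim 12.** *$G$ is a network. Its switches are the components induced by its black vertices, and its rungs are its threads of length between 6 and $\rho$. Every local embedding respects this structure. A switch mapped into a cell or satellite keeps all its branches, couplers and leads. The threads of length $\rho+1$ are mapped to short leads.*

*Proof.* Embed a large ball around a black vertex, and identify vertices with their images. Colours refer to $G$. Call a branch *live* if all its inner vertices are black.

A black inner vertex of a branch has all three of its edges, and its neighbour on the rung is white. By (R2), its other two neighbours are black. So a branch with one black inner vertex is live, and its poles are black. By (R2) again, a black pole has at least two black neighbours, so it lies on at least two live branches. Each black component thus consists of two poles and two or three live branches.

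Suppose a live branch contains the vertices $a_1,\dots,a_4$ of a coupler. All four rungs are present, because $G$ has minimum degree at least 2. Suppose that $b_1,\dots,b_4$ were all white. Then $b_2$ is adjacent to $b_1$ or $b_3$, and (R3) deletes $a_1a_2$ or $a_2a_3$. So some $b_i$ is black, and the coupled branch is live too.

A black pole has at most one edge outside the live branches, by (R2). It has exactly one if only two branches are live. This edge starts a thread, which ends at a pole, because the threads at inner vertices are rungs. There are two possibilities.

- The thread starts with a whole lead. Then its length is at least $\rho+1$, with equality only if it is a short lead.
- The thread enters a branch of a clause switch that is not live. Then it either reaches the other pole, with length 5, or turns into a rung. The far end of that rung is white by the previous paragraph, so the length is at least $\rho+2$.

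Hence lengths distinguish rungs, short leads and other leads. This determines poles, branches and couplers independently of the embedding. ∎

We check the first two conditions of Lemma 11 directly. It remains to decide whether a selection exists.

Switches with a self-coupler have a type, which we read from the rung length. The others are clause switches. A *sheet* of $G$ is a component of the graph whose vertices are the switches with a type and whose edges are the couplers between them. If a sheet admits no selection, we answer no. Otherwise it admits exactly two, which are complementary, and we regard it as a Boolean variable. Each clause switch then requires exactly one of two or three literals to be true. Call a sheet *active* if it occurs in a clause.

**Claim 13.** *An active sheet is the tableau of an accepting computation on some input $\vdash\circ^{p-1}\bullet\,a^ny\dashv$, so $n\in S$. Its interface is a rectangle with $n$ columns, and it has at most five clause couplers.*

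*Proof.* The numbers modulo 3 tell the direction of each coupler between cells. By Claim 12, each cell has exactly the neighbours that its type prescribes. By local embedding, horizontal and vertical steps commute, and the types of nearby cells are related as in an intended instance. In particular, all cells of a sheet record the same group.

Each row is a path or a cycle, and vertical steps map rows isomorphically to rows. Consider a row containing a clause coupler. Its counter never decreases and increases somewhere, so the row is a path. As the sheet is connected, all its rows are paths, and their last cells form one column. The counter of that column shows in the same way that it is a path. So the sheet is a rectangle. Its bottom-right cell counts all its clause couplers, so there are at most five.

Consecutive letters force the top row to have the form $\#\vdash\circ^{p'-1}\bullet\,a^ny\dashv\#$. Since wrong openings are forbidden, $p'=p$. The other rows follow by $f$, and the second cell of the last row has letter $\mathsf{acc}$. So $U$ accepts. The interface columns are those with top letter $a$, and the interface rows form an initial segment. ∎

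Call two active sheets *linked* if a short lead joins satellites of their cells. Linked sheets belong to different groups. The cells coupled to one clause switch are mapped to one point by a local embedding, and they keep their satellites and leads. So the sheets of a clause are pairwise linked. We may therefore treat each component of the link graph separately.

**Claim 14.** *Suppose a component of the link graph meets all three groups. Then each group has at most $n$ sheets in it, for some $n\in S$ with $n\le|V(G)|$.*

*Proof.* Suppose a short lead joins the column satellite of a cell $u$ to the row satellite of a cell $u'$. Let $v$ be an interface cell next to $u$ in its column. Embed a ball containing them all. In the image, the column satellite of $v$ is joined to the row satellite of a cell $v'$ coupled to $u'$. By Claim 12, this cell, its satellite and this lead are all present in $G$. So the whole interface column of $u$ is joined to one sheet. The same holds for rows.

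Now let a sheet be linked to sheets of both other groups. One link runs along an interface column and the other along an interface row, and these cross in a cell. A local embedding maps this cell and its two partners to one point. So the two partners are also joined by a short lead. Thus *two neighbours of a sheet in the link graph are linked whenever their groups differ*.

A component that meets all three groups has a sheet with neighbours in two groups, so it contains a triangle. Extend this triangle to a maximal complete tripartite subgraph $Q$. Suppose a sheet outside $Q$, say in group $X$, is linked to a sheet of $Q$, say in group $Y$. Then it is linked to all $Z$-sheets of $Q$, and hence to all $Y$-sheets of $Q$. This contradicts maximality. So the whole component is complete tripartite.

Every $Y$-sheet of the component is therefore joined to a column of any given $X$-sheet, and different $Y$-sheets use different columns. The same holds cyclically for the other groups. Take for $n$ the largest number of interface columns of a sheet in the component. By Claim 13, $n\in S$. ∎

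If a component meets at most two groups, all its clauses have two literals. They are linear equations modulo 2, which we solve directly. Any other component is an $n$-formula with $n\in S$, by Claims 13 and 14, and we ask the oracle. The graph is Hamiltonian exactly when all components are satisfiable. This proves Theorem 3. ∎

## 6 Conclusions

Without C3, the dichotomy of Theorem 1 fails for natural problems, even on graphs of bounded degree. Unless P = NP, Hamilton Cycle, $C_5$-Colouring and Star 3-Colouring have NP-intermediate cases on finitely defined monotone classes, and their easy cases cannot be listed by any algorithm. For the colouring problems, changing a single forbidden subgraph reaches every complexity that occurs in NP.

Our forbidden sets are large, and some of their members are disconnected. The results therefore leave open the classifications for one forbidden subgraph that are sought in [5, 16]. They also say nothing about $k$-Induced Disjoint Paths.

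We end with three questions. First, Theorem 2 gives a constant $s$ such that, unless P = NP, the colouring problems have no decidable classification for $|\mathcal H|\le s$. What is the least such $s$? Second, does Theorem 2 hold for $F$-Colouring for every non-bipartite graph $F$? Third, do the results for the three C12-problems hold when $K_{1,4}\in\mathcal H$?
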